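\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\colon\,}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{Boolean algebras and Sperner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b(n,d)$ be the largest size of a family of subsets of $\{1,\ldots,n\}$ in which no $d$-dimensional Boolean algebra occurs. Johnston, Lu, and Milans showed that, for large $n$, such a family has Lubell value at most $2(n+1)^{1-2^{1-d}}$, and that $b(n,d)\le Cn^{-1/2^d}\cdot 2^n$ with an absolute constant $C$.

We derive the bound on $b(n,d)$, for all $n$ and $d$, from Sperner's theorem and the pigeonhole principle. The induction step uses no random chain, convexity, chain decomposition, or hypergraph Tur\'an theorem. We also give a short direct proof of the bound on the Lubell value, which removes the assumption that $n$ is large.
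\end{abstract}

\section{History}

Write $[n]=\{1,\ldots,n\}$, and write $2^U$ for the power set of a finite set $U$. The \emph{density} of a family $\F\subseteq 2^U$ is $|\F|/2^{|U|}$.

\begin{definition}
Let $X_0,X_1,\ldots,X_d$ be pairwise disjoint sets, of which only $X_0$ may be empty. The $2^d$ sets
\[ X_0\cup\bigcup_{i\in I}X_i \qquad (I\subseteq[d]) \]
make up the \emph{$d$-dimensional Boolean algebra}, or \emph{copy of $\B_d$}, generated by $X_0,\ldots,X_d$. A family with no copy of $\B_d$ is called \emph{$\B_d$-free}.
\end{definition}

Let $b(n,d)$ be the largest size of a $\B_d$-free family in $2^{[n]}$. The $\B_1$-free families are the antichains, so Sperner's theorem~\cite{Sperner} gives
\begin{equation}\label{eq:sperner}
b(n,1)\le\binom{n}{\lfloor n/2\rfloor}\le n^{-1/2}\cdot 2^n .
\end{equation}
(The Appendix recalls the standard proof.) Erd\H{o}s and Kleitman~\cite{EK} showed that $b(n,2)$ has order $n^{-1/4}\cdot 2^n$. Gunderson, R\"odl, and Sidorenko~\cite{GRS} proved $b(n,d)\le c_d\,n^{-1/2^d}\cdot 2^n$ with $c_d$ about $(10d)^d$. Johnston, Lu, and Milans~\cite[Theorem~1]{JLM} replaced $c_d$ by an absolute constant for large $n$; their proof gives the value $22$. Our main purpose is to give a simpler proof of their theorem, in the following form.

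\begin{theorem}\label{t:size}
For all $n,d\ge1$,
\[ b(n,d)\le 16\,n^{-1/2^d}\cdot 2^n. \]
\end{theorem}

We know of three earlier routes to an absolute constant.
\begin{itemize}
\item The proof in~\cite{JLM} first bounds the Lubell function (defined below). It then applies that bound to bands of about $\sqrt n$ levels and sums over the bands with a Gaussian estimate for binomial coefficients.
\item Polymath~\cite[Theorem~2.3]{Polymath} had already obtained the density bound $(25/n)^{1/2^d}$, whose constant is smaller than ours. That proof uses $d$ blocks of geometrically growing sizes. In each round it samples two binomially distributed positions on a random chain, applies the Cauchy--Schwarz inequality, and subtracts the probability that the positions coincide. These errors are tracked through $d-1$ rounds, and Sperner's theorem finishes the argument.
\item Tomon~\cite[Section~2.2]{Tomon} combines a theorem on partitioning $2^{[n]}$ into long chains with Erd\H{o}s's bound~\cite{Erdos64} for hypergraphs containing no $K_{2,\ldots,2}$. Sudakov, Tomon, and Wagner~\cite{STW} refine this method.
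\end{itemize}

The proof given here needs only~\eqref{eq:sperner}. We cut the ground set in half and look at the subsets of one half that have many extensions to members of the family. These subsets contain no long chain, so they are covered by a few antichains. An antichain is $\B_d$-free for every $d$, so the induction hypothesis itself shows that there are few such subsets.

The ingredients are classical. Intersecting the fibers over two nested sets is also the way a dimension is gained in~\cite{Polymath}. Singling out the dense fibers is familiar from the deduction of the multidimensional density Hales--Jewett theorem from the one-dimensional case (see~\cite[Section~1.3]{Polymath}). Families without long chains were bounded by Erd\H{o}s~\cite{Erdos45}, and the partition into antichains is Mirsky's~\cite{Mirsky}. What appears to be new is that these steps alone give the exponent $1/2^d$ with an absolute constant.

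The other Tur\'an-type theorem of~\cite{JLM} measures families differently.

\begin{definition}
The \emph{Lubell value} of $\F\subseteq 2^{[n]}$ is $h_n(\F)=\sum_{F\in\F}\binom{n}{|F|}^{-1}$.
\end{definition}

Order the ground set uniformly at random and let $C_i$ consist of the first $i$ elements. Then $h_n(\F)$ is the expected number of members of $\F$ on the \emph{random full chain} $C_0\subset C_1\subset\cdots\subset C_n$.

\begin{theorem}\label{t:lubell}
Put $\alpha_1(n)=1$ and $\alpha_{d+1}(n)=\frac12+\sqrt{2n\alpha_d(n)+\frac14}$. For all $n,d\ge1$, every $\B_d$-free family $\F\subseteq 2^{[n]}$ satisfies
\[ h_n(\F)\le\alpha_d(n) \qquad\text{and}\qquad h_n(\F)\le 2(n+1)^{1-2^{1-d}}. \]
\end{theorem}

The first inequality is~\cite[Theorem~2]{JLM}. The second is deduced there for large $n$, using estimates of $\alpha_d(n)$ from work of Gunderson and R\"odl~\cite{GR}. Our simplification of this theorem is more modest. We keep the random chain and the auxiliary family of~\cite{JLM}, whose argument extends Szemer\'edi's cube lemma~\cite{Sz}. However, we count only gaps between \emph{consecutive} members of $\F$, a familiar device for sets of integers. This gives a slightly stronger recursion from which both inequalities can be read off, so no estimate of $\alpha_d(n)$ is needed. A symmetry replaces the computation with multinomial coefficients.

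Section~2 contains the two proofs, which are independent of each other. Together with the Appendix, they use no outside result.

\section{Proofs of Theorems \ref{t:size} and \ref{t:lubell}}

The following lemma is the induction step for Theorem~\ref{t:size}.

\begin{lemma}\label{l:step}
Let $d\ge1$ and $\eps>0$, and let $U$ and $V$ be disjoint finite sets. Suppose that in each of $2^U$ and $2^V$, all $\B_d$-free families have density at most $\eps^2$. Then every $\B_{d+1}$-free family $\F\subseteq 2^{U\cup V}$ has density at most $3\eps$.
\end{lemma}

\begin{proof}
The \emph{fiber} over $A\subseteq U$ is $\F_A=\{B\subseteq V\st A\cup B\in\F\}$. If $A\subsetneq A'\subseteq U$, then $\F_A\cap\F_{A'}$ is $\B_d$-free, and so has density at most $\eps^2$ in $2^V$. Indeed, if $X_0,\ldots,X_d$ generated a copy of $\B_d$ in it, then $A\cup X_0,X_1,\ldots,X_d,A'\setminus A$ would generate a copy of $\B_{d+1}$ in $\F$.

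Call $A$ \emph{heavy} if $\F_A$ has density greater than $2\eps$, and let $t=\lceil 1/\eps\rceil$. Suppose that $t$ heavy sets form a chain. From each of their fibers, delete the members of the other $t-1$ fibers. This leaves $t$ disjoint subfamilies of $2^V$, each of density greater than $2\eps-(t-1)\eps^2>\eps$, which is impossible since $t\eps\ge1$.

Hence the heavy sets split into at most $t-1$ antichains: group them by the size of the longest chain of heavy sets ending at them. Antichains are $\B_d$-free, so the heavy sets have density at most $(t-1)\eps^2<\eps$ in $2^U$. The density of $\F$ is the average density of its fibers. The heavy sets contribute at most $\eps$ to this average, and the others at most $2\eps$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:size}:}
The case $d=1$ follows from~\eqref{eq:sperner}, and the case $n=1$ is trivial. To pass from $d$ to $d+1$ when $n\ge2$, split $[n]$ into parts $U$ and $V$, each of size at least $n/3$. By induction, a $\B_d$-free family on either part has density at most
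\[ 16\,(n/3)^{-1/2^d}\le 16\sqrt3\;n^{-1/2^d}\le\eps^2, \qquad\text{where } \eps=\tfrac{16}{3}\,n^{-1/2^{d+1}}. \]
Lemma~\ref{l:step} gives $b(n,d+1)\le 3\eps\cdot2^n=16\,n^{-1/2^{d+1}}\cdot2^n$.
\hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{t:lubell}:}
Fix $n$. We prove both bounds, for all ground sets of size at most $n$, by induction on $d$. An antichain meets a chain at most once, which settles $d=1$.

Let $\alpha$ be either of the two bounds for $d$. Let $\F\subseteq2^{[m]}$ be $\B_{d+1}$-free, where $m\le n$, and put $h=h_m(\F)$. We may assume that $h\ge1$. List the members of $\F$ on a random full chain in increasing order. For $1\le k\le m$, let $g_k$ be the expected number of consecutive pairs in this list whose sizes differ by $k$. Then
\begin{equation}\label{eq:gaps}
y:=\sum_k g_k\ge h-1 \qquad\text{and}\qquad \sum_k k\,g_k\le n.
\end{equation}

We claim that $g_k\le\alpha$. Let $S$ consist of the last $k$ elements of the random order. For $0\le i\le m-k$, the pairs $(C_i,C_{i+k})$ and $(C_i,C_i\cup S)$ have the same distribution, since each is a uniformly random nested pair of sets of sizes $i$ and $i+k$. So $g_k$ is at most the expected number of the sets $C_0,\ldots,C_{m-k}$ that lie in
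\[ \{B\subseteq[m]\setminus S\st B\in\F \text{ and } B\cup S\in\F\}. \]
This family is $\B_d$-free, as $S$ could be added to the generators of any copy of $\B_d$ in it. Given $S$, the sets $C_0,\ldots,C_{m-k}$ form a random full chain on $[m]\setminus S$, so the claim follows by induction.

Exactly $2k-1$ ordered pairs of positive integers have maximum $k$. Therefore
\[ y^2=\sum_{j,k}g_jg_k\le\sum_k(2k-1)\,\alpha\,g_k\le\alpha(2n-y), \]
and so
\[ (h-1)(h-1+\alpha)\le y(y+\alpha)\le 2n\alpha. \]
For $\alpha=\alpha_d(n)\ge1$ this gives $h(h-1)\le2n\alpha_d(n)$, that is, $h\le\alpha_{d+1}(n)$. For $\alpha=2(n+1)^{1-2^{1-d}}\ge2$ it gives $h^2\le2n\alpha+1\le2(n+1)\alpha$, whence $h\le2(n+1)^{1-2^{-d}}$.
\hfill$\square$

\bigskip

As an aside, the second proof lowers the constant $16$ to $2$. It uses the bound on the size of the ground set only in~\eqref{eq:gaps}, and it passes only to subfamilies of $\F$. With $L-1$ in place of $n$, it therefore shows that a $\B_d$-free family within $L$ consecutive levels has Lubell value at most $2L^\theta$, where $\theta=1-2^{1-d}$. Put $W=\binom{n}{\lfloor n/2\rfloor}$, and consider the intervals $I_j=\{i\st\binom ni\ge j\}$ for $1\le j\le W$. Each $i$ lies in exactly $\binom ni$ of them. By concavity and~\eqref{eq:sperner}, a $\B_d$-free family $\F\subseteq2^{[n]}$ satisfies
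\begin{align*}
|\F|=\sum_{j=1}^W h_n(\{F\in\F\st|F|\in I_j\})
&\le2\sum_{j=1}^W|I_j|^\theta\\
&\le2W(2^n/W)^\theta\le2\,n^{-1/2^d}\cdot2^n.
\end{align*}

\section{Appendix}

{\bf Proof of inequality \eqref{eq:sperner}:}
We follow Lubell~\cite{Lubell} for the first part. An antichain $\F\subseteq2^{[n]}$ meets every full chain at most once, so $|\F|/\binom{n}{\lfloor n/2\rfloor}\le h_n(\F)\le1$. For the second part, put $r=\lceil n/2\rceil$. Then
\[ \left(2^{-n}\binom{n}{\lfloor n/2\rfloor}\right)^2=\prod_{j=1}^r\left(\frac{2j-1}{2j}\right)^2\le\prod_{j=1}^r\frac{2j-1}{2j+1}=\frac1{2r+1}<\frac1n. \]
\hfill$\square$

\end{document}
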